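\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\enne}{{\cal N}}
\newcommand{\emme}{{\cal M}}
\newcommand{\tK}{{\widetilde K}}
\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}}}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\antidiag}{antidiag}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\textsf{A short classification of reflection matrices for the\\[3mm]
$sl(\enne)$ and $sl(\emme|\enne)$ open spin chains}}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the classification, due to Arnaudon, Avan,
Cramp\'e, Doikou, Frappat and Ragoucy, of the bosonic reflection matrices for
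the rational $sl(\emme|\enne)$ $R$ matrix. The soliton preserving equation is
solved by reading it modulo scalar matrices. No triangularisation is used, and
neither invertibility nor regularity is assumed.

The soliton non-preserving classification is obtained by comparing two ranks.
It requires $\emme+\enne\neq2$, and the remaining case is solved as well.
\end{abstract}

\section*{Introduction}

An integrable open spin chain is specified by an $R$ matrix, which governs the
bulk, and by a $K$ matrix at each end, subject to the reflection equation
\cite{cherednik,sklyanin}. To list the boundary conditions that this
construction allows, one has to find all solutions of that equation. For chains
based on $sl(\enne)$ or $sl(\emme|\enne)$ there are two equations to solve,
since a soliton may leave the boundary either as a soliton (soliton preserving
case, SP) or as an anti-soliton (soliton non-preserving case, SNP). They
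underlie the reflection algebras \cite{momo} and the twisted Yangians
\cite{olsh} respectively.

The general $2\times2$ solution is given in \cite{dvgr}. For the rational
$gl(\enne)$ $R$ matrix, Mintchev, Ragoucy and Sorba \cite{MRS} observed that
the values of an SP solution commute, put them in triangular form, and stated
the resulting list, singular solutions included. Arnaudon et al.\ \cite{AACDFR}
proved the classification of invertible bosonic solutions for
$sl(\emme|\enne)$: up to a scalar function they are the matrices
$i\xi\,\II+\lambda{\cal E}$ with ${\cal E}^2=\II$ or ${\cal E}^2=0$
\cite[Prop.~5.1]{AACDFR}. Their proof also triangularises. It then solves a
non-linear functional equation for ratios of eigenvalues, and treats two
triangular cases separately, the last one by a Cayley-type transform. The same
paper classifies the SNP solutions \cite[Prop.~5.3]{AACDFR}.

Other methods have been developed since. Gombor \cite{gombor} expands
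$K(\lambda)$ at infinity. This applies to every simple Lie algebra, but his
uniqueness theorem needs an invertible leading term, which excludes
${\cal E}^2=0$, ${\cal E}\neq0$. Regelskis and Vlaar \cite{RV} solve the
trigonometric equations by separating variables in the matrix entries. Constant
solutions of the graded $q$-deformed equations are classified in \cite{AMS,AM}.

Our purpose is to give a simpler proof of the rational classification. We take
from \cite{MRS,AACDFR} the idea of first reducing the SP equation to one for
commuting matrices, and we rederive this reduction. What replaces the rest of
their analysis is one observation: modulo scalar matrices, the reduced equation
says that all the values of $K$ are proportional. Only one unknown function is
left, and it obeys a linear equation. In the SNP case we observe that one side
of the equation has rank at most two, while the other has rank at least
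$\emme+\enne$ unless it vanishes. We have not found these two arguments in the
literature. The second also shows that \cite[Prop.~5.3]{AACDFR} needs the
hypothesis $\emme+\enne\neq2$.

Section \ref{sect:eq} fixes the notation and states the two equations. The main
result, Proposition \ref{prop:SP}, is proved in Section \ref{sect:SP}, and the
SNP case is treated in Section \ref{sect:SNP}. The proofs use only linear
algebra. We do not discuss the compatibility conditions for pairs of $K$
matrices, nor the analytical Bethe Ansatz, which are also studied in
\cite{AACDFR}.

\section{The $R$ matrix and the reflection equations}\label{sect:eq}

\subsection{The $R$ matrix}

Let $W$ be a graded complex vector space of dimension $d=\emme+\enne$. It has a
basis $e_1,\dots,e_d$, with parities $[j]\in\{0,1\}$ in any order, $\emme$ of
one kind and $\enne$ of the other. The $sl(\enne)$ case is the one where all
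parities are $0$. We write $E_{jk}$ for the matrix units,
$\Pi=\sum_j(-1)^{[j]}E_{jj}$ and $\str X=\sum_j(-1)^{[j]}X_{jj}$. A matrix is
\emph{bosonic} if it preserves the even and the odd subspace of $W$, so the
invertible bosonic matrices form the group $GL(\emme)\times GL(\enne)$. A matrix
is \emph{scalar} if it lies in $\CC\II$.

We identify $\End(W\otimes W)$ with the graded tensor product
$\End W\otimes\End W$ and set
\begin{equation}
  R(\lambda)=\lambda\,\II+iP,\qquad
  P=\sum_{j,k}(-1)^{[k]}E_{jk}\otimes E_{kj}.
\end{equation}
Thus $P(e_j\otimes e_k)=(-1)^{[j][k]}e_k\otimes e_j$. With $X_1=X\otimes\II$ and
$X_2=\II\otimes X$, one has for bosonic $X$, $Y$
\begin{equation}\label{eq:rules}
  P^2=\II,\qquad PX_1=X_2P,\qquad PX_2=X_1P,\qquad
  X_1Y_2=Y_2X_1=X\otimes Y.
\end{equation}
For two elements of any vector space we write
$X\wedge Y=X\otimes Y-Y\otimes X$. This vanishes if and only if $X$ and $Y$ are
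linearly dependent.

\subsection{The $K$ matrix}

Throughout, $D\subset\CC$ is a set with at least three points, and reflection
matrices are arbitrary functions on $D$ with bosonic values. The SP reflection
equation is
\begin{equation}\label{eq:SP}
  R(\lambda-\mu)\,K_1(\lambda)\,R(\lambda+\mu)\,K_2(\mu)
  =K_2(\mu)\,R(\lambda+\mu)\,K_1(\lambda)\,R(\lambda-\mu),
  \qquad\lambda,\mu\in D.
\end{equation}

The rest of this subsection concerns only the SNP case. Let $V$ be a bosonic
antidiagonal matrix with antidiagonal entries $\pm1$, such that
$V^2=\theta_0\Pi$ with $\theta_0=\pm1$. This covers the choices made in
\cite{AACDFR} for the SNP chains: both matrices $V$ for $sl(\enne)$, and the
symmetric Dynkin diagram basis for $sl(\emme|2n)$. Define
\begin{equation}
  X^t=V^{-1}X^TV,\qquad\mbox{where}\quad
  E_{jk}^T=(-1)^{[j][k]+[j]}E_{kj}.
\end{equation}
Then $(XY)^t=Y^tX^t$ whenever $X$ or $Y$ is bosonic. Moreover $X^{tt}=X$, because
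$V^T=V^{-1}$ and $X^{TT}=\Pi X\Pi$. With $2\rho=\str\II$, we put
\begin{equation}
  \bar R(\lambda)=R^{t_1}(-\lambda-i\rho)=-(\lambda+i\rho)\,\II+iQ,
  \qquad Q=P^{t_1}.
\end{equation}
The definitions give
$P^{T_1}(e_l\otimes e_m)=\delta_{lm}\sum_k(-1)^{[k]}e_k\otimes e_k$. Conjugating
by $V_1$ and using $V^{-1}\Pi=\theta_0V$, we get
\begin{equation}\label{eq:Q}
  Q(e_l\otimes e_m)=\theta_0\,V_{ml}\sum_{j,k}V_{jk}\;e_j\otimes e_k.
\end{equation}
Hence $Q$ has rank one. Since $V_{kj}=\theta_0(-1)^{[j]}V_{jk}$, we also have
$PQ=QP=\theta_0Q$. In particular $\bar R$, like $R$, commutes with $P$, and the
SNP reflection equation of \cite{AACDFR} reads
\begin{equation}\label{eq:SNP}
  R(\lambda-\mu)\,\tK_1(\lambda)\,\bar R(\lambda+\mu)\,\tK_2(\mu)
  =\tK_2(\mu)\,\bar R(\lambda+\mu)\,\tK_1(\lambda)\,R(\lambda-\mu),
  \qquad\lambda,\mu\in D.
\end{equation}

Both equations are unchanged when the unknown is multiplied by a nowhere
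vanishing scalar function.

\section{Classification of reflection matrices}

\subsection{Soliton preserving case}\label{sect:SP}

\begin{proposition}\label{prop:SP}
Suppose that $0\notin D$, and that $K(\lambda)$ is a non-zero bosonic matrix for
each $\lambda\in D$. Then $K$ solves (\ref{eq:SP}) if and only if
\begin{equation}\label{eq:result}
  K(\lambda)=f(\lambda)\;U\,(i\xi\,\II+\lambda\,\EE)\,U^{-1},
\end{equation}
where $f$ is a scalar function, $\xi\in\CC$, $U\in GL(\emme)\times GL(\enne)$,
and $\EE$ is a constant bosonic matrix of one of two types:
\begin{itemize}
\item[(i)] $\EE$ is diagonal and $\EE^2=\II$;
\item[(ii)] $\EE$ is strictly triangular and $\EE^2=0$.
\end{itemize}
\end{proposition}

\noindent\textit{Proof}: Put $A=K(\lambda)$, $B=K(\mu)$, $x=\lambda-\mu$ and
$y=\lambda+\mu$. By (\ref{eq:rules}), equation (\ref{eq:SP}) reads
\[
  xy\,A_1B_2+i\big(x(AB)_1+y\,B_1A_2\big)P-(AB)_2
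  =xy\,A_1B_2+i\big(x(BA)_2+y\,A_1B_2\big)P-(BA)_2,
\]
that is,
\[
  x\big((AB)_1-(BA)_2\big)-y\,A\wedge B+i\,[A,B]_2P=0.
\]
Apply the linear map $X\otimes Y\mapsto XY$. The last term goes to
$i\str([A,B])\,\II=0$, and the others go to $(x-y)[A,B]=-2\mu[A,B]$. So
(\ref{eq:SP}) is equivalent to $AB=BA$ together with
\begin{equation}\label{eq:wedge}
  (\lambda-\mu)\;(AB)\wedge\II=(\lambda+\mu)\;A\wedge B.
\end{equation}
If one value $B$ is scalar, (\ref{eq:wedge}) gives $2\mu\,A\wedge\II=0$. Then
all values are scalar, which is (\ref{eq:result}) with $\EE=0$. Assume from now
on that no value is scalar.

Project both tensor factors of (\ref{eq:wedge}) to $\End W/\CC\II$. The
left-hand side vanishes, so the non-zero classes of $K(\lambda)$ and $K(\mu)$
are proportional when $\lambda+\mu\neq0$. When $\lambda+\mu=0$, both are
proportional to the class at any third point of $D$. After division by a scalar
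function we therefore have
\[
  K(\lambda)=g(\lambda)\,\II+X,
\]
with $X$ constant, bosonic and not scalar. For such a $K$,
\[
  (AB)\wedge\II=\big(X^2+(g(\lambda)+g(\mu))X\big)\wedge\II,\qquad
  A\wedge B=\big(g(\mu)-g(\lambda)\big)\,X\wedge\II,
\]
so (\ref{eq:wedge}) is equivalent to
\begin{equation}\label{eq:linear}
  (\lambda-\mu)\,X^2+2\big(\lambda g(\lambda)-\mu g(\mu)\big)\,X\ \in\ \CC\II.
\end{equation}
One pair $\lambda\neq\mu$ shows that $(X+c\II)^2$ is scalar for some $c\in\CC$.
Replacing $(X,g)$ by $(X+c\II,g-c)$, we may assume that $X^2$ is scalar. Now
(\ref{eq:linear}) says that $\lambda g(\lambda)$ is a constant $\eta$, that is,
\[
  K(\lambda)=\lambda^{-1}(\eta\,\II+\lambda X),\qquad X^2\in\CC\II.
\]
If $X^2\neq0$, a multiple of $X$ is an involution. Diagonalising it on the even
and on the odd subspace gives (i). If $X^2=0$, choose in each of these subspaces
a basis which begins with a basis of the kernel of $X$. This gives (ii).

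Conversely, (\ref{eq:result}) is a scalar multiple of $(i\xi/\lambda)\II+X$ with
$X=U\EE U^{-1}$. These matrices commute and satisfy (\ref{eq:linear}), hence
(\ref{eq:SP}). \finproof

\paragraph{Remark:}
Invertible matrices are non-zero, so the proposition contains
\cite[Prop.~5.1]{AACDFR}. The point $\lambda=0$ has to be left out of any
pointwise statement: a non-scalar constant $\EE$ of type (i) solves
(\ref{eq:SP}), and it corresponds to $\xi=0$, $f(\lambda)=1/\lambda$. For a
meromorphic solution $K\not\equiv0$, take for $D$ the complement of $0$ and of
the zeros and poles of $K$. Then $f$ is a ratio of matrix entries, and
(\ref{eq:result}) is an identity of meromorphic functions. The singular
solutions $f(\lambda)X$ with $X^2=0$, listed in \cite{MRS} for $gl(\enne)$, are
the case $\xi=0$ of (ii).

\subsection{Soliton non-preserving case}\label{sect:SNP}

\begin{proposition}\label{prop:SNP}
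Suppose that $d\neq2$, and that $\tK(\lambda)$ is an invertible bosonic matrix
for each $\lambda\in D$. Then $\tK$ solves (\ref{eq:SNP}) if and only if
$\tK(\lambda)=f(\lambda)\,C$, where $f$ is a scalar function and $C$ is a
constant matrix with $C^t=\pm C$.
\end{proposition}

\noindent\textit{Proof}: Put $A=\tK(\lambda)$, $B=\tK(\mu)$ and $x=\lambda-\mu$.
Since $[R(x),A_1B_2]=-i(A\wedge B)P$, equation (\ref{eq:SNP}) reads
\begin{equation}\label{eq:rank}
  (\lambda+\mu+i\rho)\,(A\wedge B)\,P=B_2\,Q\,A_1R(x)-R(x)A_1\,Q\,B_2.
\end{equation}
The right-hand side has rank at most $2$, because $Q$ has rank one. On the left,
$A\wedge B=A_1A_2(X_2-X_1)$ with $X=A^{-1}B$. Suppose that $X$ is not scalar.
Then $d\geq3$, and there is a vector $e$ such that $e$ and $Xe$ are linearly
independent. For every $w\neq0$,
\[
  (X_2-X_1)(e\otimes w)=e\otimes Xw-Xe\otimes w\neq0,
\]
so $A\wedge B$ has rank at least $d\geq3$. This forces $\lambda+\mu+i\rho=0$.
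Hence $\tK(\lambda)$ and $\tK(\mu)$ are proportional whenever
$\lambda+\mu\neq-i\rho$. Using a third point of $D$ as before, they are always
proportional, and we may take $\tK=C$ constant.

For $A=B=C$, the left-hand side of (\ref{eq:rank}) vanishes. On the right the
terms containing $P$ cancel, since $C_2QC_1P=\theta_0C_2QC_2=PC_1QC_2$. The
equation is thus equivalent to $C_2QC_1=C_1QC_2$. Transposing in the first space
turns this into $(C^t\otimes C)P=(C\otimes C^t)P$, that is, $C^t\wedge C=0$. As
$t$ is an involution, this holds if and only if $C^t=\pm C$. \finproof

\medskip

When $d=2$, the two equations are known to be equivalent; see \cite{momo}, and
\cite{RV} for the trigonometric case. The proportionality of $\bar R$ and $R$
for $sp(2)$ is also noted in \cite{AACDFR}. We include the verification in order
to complete the list. Here $V=\pm\antidiag(1,\epsilon)$ with $\epsilon=\pm1$,
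and we set $G=\diag(1,-\epsilon)$.

\begin{proposition}\label{prop:two}
For $d=2$, the function $\tK(\lambda)$ solves (\ref{eq:SNP}) if and only if
$\tK(\lambda)G$ solves (\ref{eq:SP}). In particular, if $0\notin D$, the nowhere
vanishing solutions are the matrices $K(\lambda)G$ with $K$ as in Proposition
\ref{prop:SP}.
\end{proposition}

\noindent\textit{Proof}: Since $V$ is bosonic, $[1]=[2]$. Hence
$\rho=(-1)^{[1]}=\theta_0\epsilon$. By (\ref{eq:Q}), $Q$ kills $e_j\otimes e_j$,
and for $j\neq k$ it maps $e_j\otimes e_k$ to
$\rho\,(e_j\otimes e_k+\epsilon\,e_k\otimes e_j)$. Therefore
$Q=\rho\,\II-G_1PG_1$, and
\[
  \bar R(\lambda)=-G_1R(\lambda)G_1=-G_2R(\lambda)G_2.
\]
Insert the first expression on the left of (\ref{eq:SNP}) and the second on the
right. Multiply both sides on the right by $-G_1G_2$, which commutes with $R$.
The result is (\ref{eq:SP}) for $\tK G$. \finproof

\paragraph{Remark:}
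For $sl(2)$ with $\epsilon=-1$, the matrix $\tK(\lambda)=\II+\lambda E_{12}$ is
an invertible solution of (\ref{eq:SNP}) which is not proportional to a
constant. The restriction $d\neq2$ in Proposition \ref{prop:SNP}, which is not
stated in \cite[Prop.~5.3]{AACDFR}, is therefore necessary.

\begin{thebibliography}{99}

\bibitem{cherednik} I.V. Cherednik, \textsl{Factorizing particles on a half-line
and root systems}, Theor. Math. Phys. \textbf{61} (1984) 977.

\bibitem{sklyanin} E.K. Sklyanin, \textsl{Boundary conditions for integrable
quantum systems}, J. Phys. \textbf{A21} (1988) 2375.

\bibitem{momo} A.I. Molev and E. Ragoucy, \textsl{Representations of reflection
algebras}, Rev. Math. Phys. \textbf{14} (2002) 317.

\bibitem{olsh} G.I. Olshanskii, \textsl{Twisted Yangians and
infinite-dimensional classical Lie algebras}, in Quantum Groups, Lecture Notes
in Math. \textbf{1510}, Springer (1992).

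\bibitem{dvgr} H.J. de Vega and A. Gonz\'alez-Ruiz, \textsl{Boundary
$K$-matrices for the six vertex and the $n(2n-1)$ $A_{n-1}$ vertex models},
J. Phys. \textbf{A26} (1993) L519.

\bibitem{MRS} M. Mintchev, E. Ragoucy and P. Sorba, \textsl{Spontaneous symmetry
breaking in the $gl(N)$-NLS hierarchy on the half line}, J. Phys. \textbf{A34}
(2001) 8345, \texttt{hep-th/0104079}.

\bibitem{AACDFR} D. Arnaudon, J. Avan, N. Cramp\'e, A. Doikou, L. Frappat and
E. Ragoucy, \textsl{General boundary conditions for the $sl(\enne)$ and
$sl(\emme|\enne)$ open spin chains}, \texttt{math-ph/0406021}.

\bibitem{gombor} T. Gombor, \textsl{On the classification of rational
K-matrices}, \texttt{arXiv:1904.03044}.

\bibitem{RV} V. Regelskis and B. Vlaar, \textsl{Solutions of the
$U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations}, J. Phys. \textbf{A51}
(2018) 345204, \texttt{arXiv:1803.06491}.

\bibitem{AMS} D. Algethami, A. Mudrov and V. Stukopin, \textsl{Solutions to
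graded reflection equation of GL-type}, \texttt{arXiv:2310.15667}.

\bibitem{AM} D. Algethami and A. Mudrov, \textsl{Graded twisted reflection
matrices of GL-type}, \texttt{arXiv:2610.02463}.

\end{thebibliography}

\end{document}
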